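\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Persistence exponents via renewal theory:\\ autoregressive processes with arbitrary innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\PP(X_1\ge0,\dots,X_N\ge0)\sim c\lambda^N$ for stationary AR(1)-processes $X_n=\rho X_{n-1}+\xi_n$ with $0<\rho<1$ and, more generally, for aperiodic ARMA-processes with non-negative coefficients. Apart from moment conditions, the law of the innovations is arbitrary; it may be discrete or singular. Outside an explicit degenerate case, we obtain an exponentially small relative error and a Yaglom limit. Previously, such asymptotics were not known even for AR(1)-processes with innovations $\pm1$ and general $\rho>2/3$. For AR(1)-processes we also show that our condition on the right tail is necessary for the error bound, and we prove a formula of Sparre Andersen--Spitzer type that determines $\lambda$.
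\end{abstract}

\noindent\textbf{Keywords.} autoregressive process; fluctuation theory; linear process; persistence; quasi-stationary distribution; renewal theory

\section{Introduction}

The persistence probability of a real-valued process $(X_n)$ is the probability of the event
\[G_N:=\{X_1\ge0,\dots,X_N\ge0\}.\]
For a stationary process with short memory one expects that
\begin{equation}\label{eq:goal}
\PP(G_N)\sim c\lambda^N,\qquad N\to\infty,
\end{equation}
with $c>0$. The number $\lambda$ is called the persistence exponent. The surveys \cite{AS,BMS} describe the role of such questions in probability and in statistical physics.

The basic test case is the AR(1)-process $X_n=\rho X_{n-1}+\xi_n$. For Gaussian innovations, Aurzada and Kettner \cite{AK} bound the persistence probability above and below by multiples of $\lambda^N$, where $\lambda$ is an eigenvalue of a compact operator, and they expand $\lambda$ in powers of $\rho$. They name the exact asymptotics as an open problem and conjecture that their theorems extend to other innovations and to moving averages. Hinrichs, Kolb and Wachtel \cite{HKW} obtain exact asymptotics for a large class of innovations with a density. Without a density, the usual compactness and minorization arguments break down, since the laws of $X_N$ for two starting points may be mutually singular for every $N$. Vysotsky and Wachtel \cite{VW} settle the case of innovations $\pm1$ and $\rho\le2/3$, where the past of a surviving path is a function of its present value. They leave open the range $\rho>2/3$ and the case of general discrete innovations.

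We show that no regularity of the innovation law is needed, and that the result is not tied to the order one. Our setting is the following. Let $\xi$ and $\xi_i$, $i\in\Z$, be i.i.d.\ with law $\mu$. Throughout we assume
\[\PP(\xi>0)>0,\qquad \EE\log(1+|\xi|)<\infty .\]
For AR(1)-processes, the second condition just says that a stationary version exists. We consider
\[X_n:=\sum_{j=0}^\infty a_j\xi_{n-j},\qquad a_0=1,\quad a_j\ge0,\]
where, for some $\rho\in(0,1)$, $K\ge1$ and an integer $d\ge1$,
\begin{equation}\label{eq:A}
a_{j+k}\le K\rho^k a_j\qquad\text{for all } j\ge d,\ k\ge0 .
\end{equation}
This includes the AR(1)-process ($a_j=\rho^j$) and finite moving averages with non-negative weights (with any $\rho$). It also includes the ARMA-processes
\[X_n=\varphi_1X_{n-1}+\dots+\varphi_pX_{n-p}+\xi_n+\psi_1\xi_{n-1}+\dots+\psi_q\xi_{n-q}\]
with $\varphi_i,\psi_i\ge0$, $\sum\varphi_i<1$ and $\gcd\{i:\varphi_i>0\}=1$. Indeed, if $\rho$ solves $\sum\varphi_i\rho^{-i}=1$, then $a_j\rho^{-j}$ has a positive limit by the renewal theorem. Barriers other than zero are covered by shifting $\xi$.

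The events $G_N$ are increasing in the innovations. Increasing events of independent variables are positively correlated \cite{Harris}, so $\PP(G_{N+N'})\ge\PP(G_N)\PP(G_{N'})$. As $\PP(G_1)>0$, the limit
\[\lambda:=\lim_{N\to\infty}\PP(G_N)^{1/N}=\sup_N\PP(G_N)^{1/N}\in(0,1]\]
exists. To prove \eqref{eq:goal}, we cut a surviving path at the times after which it would survive even if its past were replaced by a fixed, smaller one. This gives an exact renewal equation. The main step is to show that paths without such times form an exponentially small fraction of all surviving paths.

Section \ref{sec:exact} contains the exact asymptotics, and Section \ref{sec:ar} the fluctuation identity and the sharp moment condition for AR(1)-processes. Earlier work is discussed in Section \ref{sec:related}. All proofs are given in Section \ref{sec:proofs}.

\section{Results}

\subsection{Exact asymptotics of the persistence probabilities}\label{sec:exact}

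Our condition on the right tail of the innovations is
\begin{equation}\label{eq:M}
\EE(\xi^+)^r<\infty\quad\text{for some $r>0$ with }\rho^r<\lambda .
\end{equation}
It holds in particular if $\xi^+$ has moments of all orders. One elementary situation has to be singled out. Put $b:=\operatorname{ess\,sup}\xi$, $\bar a:=\sum_ja_j$ and $a^*:=\max_ja_j$.

\begin{definition}
The process is \emph{degenerate} if infinitely many $a_j$ are positive, $b<\infty$, and $\PP\big(b(1-\bar a/a^*)<\xi<b\big)=0$.
\end{definition}

A degenerate process is forced below zero by any single innovation other than $b$. This requires an isolated atom at the top of the support. The AR(1)-process with innovations $\pm1$ is degenerate if and only if $\rho\le1/2$.

\begin{theorem}\label{thm:stat}
Assume \eqref{eq:M}. Then there is $c>0$ such that
\[\PP(X_1\ge0,\dots,X_N\ge0)\sim c\lambda^N .\]
If the process is non-degenerate and $\EE(\xi^-)^s<\infty$ for some $s>0$, then the relative error is $O(\gamma^N)$ for some $\gamma\in(0,1)$.
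\end{theorem}

We deduce this from a result for a prescribed past. Fix $\theta\in(\rho,1)$ with $\theta^r<\lambda$. A \emph{past} is a real sequence $\omega=(\omega_j)_{j\ge0}$ with
\[\|\omega\|:=\max\Big(1,\ \sup_{j\ge0}\theta^j|\omega_j|\Big)<\infty .\]
Pasts are ordered coordinatewise. Under $\PP_\omega$ we have $\xi_{-j}=\omega_j$ for $j\ge0$, while $\xi_1,\xi_2,\dots$ are i.i.d.\ with law $\mu$. We write $p_N(\omega):=\PP_\omega(G_N)$, with $p_0=1$. The AR(1)-process started at $x$ corresponds to $\omega=(x,0,0,\dots)$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:M} and let the process be non-degenerate.
\begin{enumerate}
\item[(a)] There are $C<\infty$, $\gamma\in(0,1)$ and a non-decreasing function $V$ such that, for all pasts $\omega$ and all $N$,
\[|p_N(\omega)-V(\omega)\lambda^N|\le C\|\omega\|^r(\gamma\lambda)^N .\]
We have $V(\omega)>0$ whenever $\sum_ja_{n+j}\omega_j\ge0$ for all $n\ge1$.
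\item[(b)] Let $V(\omega)>0$. Under $\PP_\omega(\,\cdot\mid G_N)$, the law of $X_N$ converges weakly, and for each $k$ the law of $(\xi_{N-k+1},\dots,\xi_N)$ converges exponentially fast in total variation. The limits do not depend on $\omega$.
\end{enumerate}
\end{theorem}

At this level of generality, $\lambda$ is not analytic in the coefficients. For the AR(1)-process with innovations $\pm1$ it is a singular continuous function of $\rho\in[\frac12,\frac23]$, see \cite{VW}. Perturbation theory in the innovation law, however, is always possible.

\begin{corollary}\label{cor:analytic}
Assume \eqref{eq:M}, and let $g\colon\R\to\R^k$ be bounded and measurable with $\int g\di\mu=0$. Then the persistence exponent for the innovation law $(1+\langle s,g\rangle)\mu$ is an analytic function of $s$ near $0\in\R^k$. In particular, for innovations with a given finite support, $\lambda$ is real-analytic in the probabilities of the atoms.
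\end{corollary}

\subsection{Fluctuation theory for the persistence exponent}\label{sec:ar}

In this subsection $X_n=\rho X_{n-1}+\xi_n$ with $0<\rho<1$. We write $p_N(x)$ and $V(x)$ for the starting point $x\ge0$. Define
\[Y_n:=\sum_{i=1}^n\rho^{i-1}\xi_i,\qquad \tau:=\inf\{n\ge1:Y_n\ge0\},\qquad F(z):=\sum_{n\ge1}\PP(\tau=n)z^n,\]
and, with indices read modulo $n$,
\[c_n:=\PP\Big(\sum_{j=0}^{n-1}\rho^j\xi_{k-j}\ge0\ \text{ for all }k\in\Z/n\Z\Big).\]
Thus $c_n$ is the probability that the solution of the AR(1)-equation on a cycle of length $n$ is non-negative.

\begin{theorem}\label{thm:spitzer}
For every innovation law and $|z|<1$,
\[\sum_{N=0}^\infty p_N(0)z^N=\frac1{1-F(z)}=\exp\Big(\sum_{n=1}^\infty\frac{c_n}{n}z^n\Big).\]
\end{theorem}

If one sets $\rho=1$, the $n$ conditions in $c_n$ coincide, and the identity becomes the Sparre Andersen--Spitzer formula for random walks. Combining it with Theorem \ref{thm:main}, we identify the constants and find that \eqref{eq:M} is optimal.

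\begin{theorem}\label{thm:ar}
Let the AR(1)-process be non-degenerate with $\PP(\xi<0)>0$, and define $\kappa\ge0$ by $\lambda=\rho^\kappa$. Then $\EE(\xi^+)^\kappa<\infty$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\EE(\xi^+)^r<\infty$ for some $r>\kappa$;
\item[(ii)] $p_N(0)=c\lambda^N(1+O(\gamma^N))$ for some $c>0$ and $\gamma\in(0,1)$.
\end{enumerate}
Both hold whenever the set $\{r>0:\EE(\xi^+)^r<\infty\}$ is non-empty and open. If they hold, then $\lambda$ is the unique positive solution of $F(1/\lambda)=1$,
\[V(x)=\frac{\sum_{n\ge0}\lambda^{-n}\,\PP(\tau>n,\ Y_n\ge-\rho^nx)}{\sum_{n\ge1}n\lambda^{-n}\,\PP(\tau=n)},\qquad x\ge0,\]
and $c_n\lambda^{-n}\to1$ exponentially fast. Moreover, the limit law $\nu$ of $X_N$ given $G_N$ is quasi-stationary: $\PP_\nu(X_1\in\cdot\,,X_1\ge0)=\lambda\nu$.
\end{theorem}

\begin{remark}
The openness condition covers all stable and Student innovations that take both signs. So the decay is purely exponential even for Cauchy innovations. For innovations $\pm1$, Theorems \ref{thm:main} and \ref{thm:ar} apply to every $\rho\in(\frac12,1)$.
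\end{remark}

\subsection{Related work and discussion}\label{sec:related}

The eigenvalue approach to Gaussian AR(1)-processes appears in \cite{MBE}. Aurzada, Mukherjee and Zeitouni \cite{AMZ} use compact operators to obtain logarithmic asymptotics for AR($p$)- and MA($q$)-processes with continuous innovations. The general criteria for quasi-stationarity in \cite{CV,Vill} rest on minorization conditions or on domination by regular kernels.

The closest results are those of \cite{HKW} and \cite{VW}. In \cite{HKW}, exact asymptotics for AR(1)-processes are proved under assumptions on a density of $\xi$, when $\xi^+$ has all moments. It is also shown there that heavier tails can spoil the purely exponential decay. The non-degeneracy condition for AR(1)-processes and the idea of Lemma \ref{lem:top}(a) below come from that paper. In \cite{VW} the innovations take two values, and our formulas for $\lambda$ and $V$ reduce to the ones found there. That paper also shows that $p_N(x)$ has an extra factor $N$ for innovations $\pm1$, $\rho=\frac12$ and $x\ge2$. Hence non-degeneracy cannot be dropped from Theorem \ref{thm:main}.

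The first equality in Theorem \ref{thm:spitzer} expresses a known duality between the coefficients $\rho$ and $1/\rho$. It was found by Alsmeyer, Bostan, Raschel and Simon \cite{ABRS} for continuous symmetric innovations. Donnart and Simon \cite{DS} develop it for continuous innovations and characterize $\lambda$ as a root, under a condition on the singularity of the generating function. We are not aware of an earlier appearance of the cyclic probabilities $c_n$. Their derivation follows Spitzer's cyclic shift argument \cite{Spitzer}, and the result resembles the identity between kneading determinant and zeta function in \cite{MT}.

Proving a mass gap for irreducible pieces is the strategy of Ornstein--Zernike theory \cite{CC,CI}, and counting local modifications goes back at least to Kesten \cite{Kesten}. The difficulty in our setting is that one modification can create cut times arbitrarily far away. We overcome it by undoing the modifications from right to left.

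\begin{remark}
Non-negativity of the coefficients cannot be dropped, even for smooth densities. Let $X_n=-aX_{n-1}+\xi_n$ with $a\in(0,1)$. Choose $0<\varepsilon<1-a$ and $0<u<a(1-\varepsilon-a)$, and let $\mu$ give mass $\frac12$ to each of $[u(1-\varepsilon),u]$ and $[1-\varepsilon,1]$. Small innovations map $[0,u]$ into itself. Large ones map $[0,1]$ into $[1-\varepsilon-a,1]$, from where a small one leads below zero. Hence $p_N(x)=(N+1)2^{-N}$ for $x\in[0,u]$. So the two-sided bounds of \cite[Theorem 1]{AK} do not extend to general innovations for any coefficient in $(-1,0)$. The radius of convergence of the Gaussian series, another question raised in \cite{AK}, is not addressed here.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{\texorpdfstring{Proofs of the results of Section \ref{sec:exact}}{Proofs of the results of Section 2.1}}

We assume \eqref{eq:M}. By scaling we may suppose that $b\in\{1,\infty\}$, and we let the random innovations take values in $\R\cap(-\infty,b]$. Note that $a_j=O(\rho^j)$ by \eqref{eq:A}. Constants $C$ may change from line to line and never depend on $N$ or $\omega$. We first deal with a possible atom at $b$.

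\begin{lemma}\label{lem:top}
Let $b=1$, let infinitely many $a_j$ be positive, and put $w:=\PP(\xi=1)$.
\begin{enumerate}
\item[(a)] If the process is non-degenerate, then $\lambda>w$.
\item[(b)] If it is degenerate, then $w>0$ and $\PP(G_N)\sim cw^N$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w=0$, the process is non-degenerate and (a) is trivial. So let $w>0$. Put $\zeta_i:=1-\xi_i\ge0$, so that $X_n=\bar a-\sum_ja_j\zeta_{n-j}$. We have $\sum_{i\le0}a_{n-i}\zeta_i\le C\rho^n\sum_{i\le0}\rho^{|i|}\zeta_i$. The last series converges a.s., and any finite number of its terms vanish with positive probability. Hence
\begin{equation}\label{eq:smallpast}
\PP\Big(\sum_{i\le0}a_{n-i}\zeta_i\le\delta\text{ for all }n\ge1\Big)>0\qquad\text{for all }\delta>0 .
\end{equation}

(a) There is $v<\bar a/a^*$ with $w':=\PP(0<1-\xi\le v)>0$. Choose $k$ such that $\delta:=\bar a-v(a^*+\sum_{j\ge k}a_j)>0$. The event $G_N$ occurs if the event in \eqref{eq:smallpast} occurs and, for $1\le i\le N$, we have $\zeta_i\le v$ when $k$ divides $i$ and $\zeta_i=0$ otherwise. Thus $\lambda\ge w(1+w'/w)^{1/k}$.

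(b) We may assume $w<1$. Let $a_e=a^*$. Almost surely, infinitely many of the terms $a_j\zeta_{n-j}$ are positive, and $a_e\zeta_{n-e}$ is either $0$ or at least $\bar a$. So $G_N$ forces $\zeta_i=0$ for $1-e\le i\le N-e$, an event of probability $w^N$. Given this event, for $N>e$,
\[X_n=\bar a-R_n\quad(1\le n\le N-e),\qquad X_{N-e+k}=\bar a-R_{N-e+k}-Q_k\quad(1\le k\le e),\]
where $R_n:=\sum_{i\le-e}a_{n-i}\zeta_i$ and $Q_k:=\sum_{i=1}^ka_{k-i}\zeta_{N-e+i}$. The vector $(Q_k)$ is independent of $(R_n)$, and its law does not depend on $N$. Since $0<R_n\to0$ a.s.,
\[w^{-N}\PP(G_N)\to\PP(R_n\le\bar a\text{ for all }n\ge1)\,\PP(Q_k<\bar a\text{ for }1\le k\le e).\]
The first factor is positive by \eqref{eq:smallpast}, and the second is at least $w^e$.
\end{proof}

Until the end of the proof of Theorem \ref{thm:main}, the process is non-degenerate. Then one of the following cases occurs.
\begin{enumerate}
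\item[I.] Only finitely many $a_j$ are positive. We enlarge $d$ so that $a_j=0$ for $j\ge d$.
\item[II.] Infinitely many $a_j$ are positive and $b=\infty$.
\item[III.] Infinitely many $a_j$ are positive, $b=1$ and $\PP(\xi=1)<\lambda$.
\end{enumerate}
Let $\omega^t:=(\xi_t,\xi_{t-1},\dots)$ be the past at time $t$. This is a Markov chain, and $W_t:=\|\omega^t\|$ satisfies $W_{t+1}=\max(1,\theta W_t,|\xi_{t+1}|)$. Under the stationary law $\PP$, the logarithmic moment gives $W_0<\infty$ a.s., and the positive part of $\omega^0$ satisfies
\begin{equation}\label{eq:plus}
\EE\|(\omega^0)^+\|^r\le1+\sum_{j\ge0}\theta^{jr}\,\EE(\xi^+)^r<\infty .
\end{equation}
We shall work with the uniform exponent
\[\Lambda:=\limsup_{N\to\infty}\Big(\sup_\omega\frac{p_N(\omega)}{\|\omega\|^r}\Big)^{1/N}\le1 .\]
Since $p_N$ is non-decreasing, $\PP(G_N)\le\EE\,p_N((\omega^0)^+)$. So \eqref{eq:plus} gives $\lambda\le\Lambda$. Equality will follow at the end.

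Given constants $M\ge1$ and $\ell>0$, we call a time $t\in[0,N-d]$ \emph{usable} if
\[W_t\le M,\qquad W_{t+d}\le M,\qquad \xi_{t+1}\le\ell .\]

\begin{lemma}\label{lem:usable}
There are $M\ge1$, $\ell>0$, $\varepsilon>0$ and $\beta_1<\lambda$, with $\ell<1$ in Case III, such that
\[\PP_\omega(G_N,\text{ fewer than $\varepsilon N$ times are usable})\le C\|\omega\|^r\beta_1^N .\]
\end{lemma}

\begin{proof}
Let $C_1:=1+\sum_{j\ge1}a_j\theta^{1-j}$. If $X_{t+1}\ge0$, then $\xi_{t+1}\ge-C_1W_t$. Therefore
\[\EE_\omega[W_1^r;G_1]\le1+\theta^r\|\omega\|^r+\EE(\xi^+)^r+\EE\min(\xi^-,C_1\|\omega\|)^r .\]
The last term is $o(\|\omega\|^r)$ as $\|\omega\|\to\infty$, by bounded convergence. Fix $\beta\in(\theta^r,\lambda)$, with $\beta>\PP(\xi=1)$ in Case III. Then there are $M_0\ge1$ and $C_2$ such that
\begin{equation}\label{eq:drift}
\EE_\omega[W_1^r;G_1]\le\beta\|\omega\|^r+C_2\one_{\{\|\omega\|\le M_0\}} .
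\end{equation}

In Cases I and II, put $H_t:=\{W_t\le M_0\}$ and $M:=\ell:=M_0\theta^{-d}$. Then a time $t\in[0,N-d]$ is usable if $H_{t+d}$ occurs.

In Case III, choose $\ell\in(0,1)$ with $\PP(\xi>\ell)\le\beta$, and put $H_t:=\{W_t\le M_0,\ \xi_{t+1}\le\ell\}$ and $M:=M_0C_1^d$. On $G_N$ we have $W_{t+1}\le C_1W_t$ for $0\le t<N$, so a time $t\in[0,N-d]$ is usable if $H_t$ occurs. Note also that $\xi_1>\ell$ implies $W_1\le W_0$.

In all cases we obtain
\[\EE_\omega[W_1^r;G_1\setminus H_0]\le\beta\|\omega\|^r,\qquad \EE_\omega[W_1^r;G_1\cap H_0]\le(\beta+C_2)\|\omega\|^r .\]
Choose $u\in(0,1)$ with $\beta_0:=\beta+u(\beta+C_2)<\lambda$. Let $J$ be the number of events among $H_0,\dots,H_{N-1}$ that occur. The Markov property yields $\EE_\omega[u^JW_N^r;G_N]\le\beta_0^N\|\omega\|^r$. On the event in the lemma we have $J\le\varepsilon N+d$. As $W_N\ge1$, its probability is at most $u^{-d}(u^{-\varepsilon}\beta_0)^N\|\omega\|^r$. It remains to take $\varepsilon$ small.
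\end{proof}

We keep these $M$ and $\ell$, and define the \emph{reference past}
\[\omega^*_j:=h\quad(0\le j<m),\qquad \omega^*_j:=-M\theta^{-j}\quad(j\ge m),\]
where $h\in(0,b)$ and $m\ge1$ are chosen as follows. In Case I, $h$ is arbitrary. Put $D:=M/(1-\rho/\theta)$ in Case II and $D:=(1-h)/(1-\rho)$ in Case III. In these two cases we take $h$ so large, respectively so close to $1$, that $KD<h-\ell$. Then we take $m$ so large that
\begin{equation}\label{eq:m1}
\sum_{j\ge0}a_j\omega^*_j\ge h-M\sum_{j\ge m}a_j\theta^{-j}\ge0
\end{equation}
and, in Cases II and III, that $K(D+2M\sum_{j\ge m}(\rho/\theta)^j)\le h-\ell$. Splitting the following sum at $j=m$, we see that in Cases II and III
\begin{equation}\label{eq:m2}
K\sum_{j\ge0}\rho^j(\xi_{t-j}-\omega^*_j)^+\le h-\ell\qquad\text{for every usable }t\ge m .
\end{equation}
The sequence $\omega^*$ is non-increasing. Consequently,
\begin{equation}\label{eq:shift}
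y_j\ge\omega^*_j\text{ for }0\le j<n\quad\Longrightarrow\quad(y_0,\dots,y_{n-1},\omega^*_0,\omega^*_1,\dots)\ge\omega^* .
\end{equation}

The process restarted from $\omega^*$ at time $t$ is
\[X^{(t)}_k:=\sum_{i=t+1}^ka_{k-i}\xi_i+\sum_{j\ge0}a_{k-t+j}\omega^*_j,\qquad k>t .\]
We call $t\in[1,N]$ an \emph{$N$-cut} if
\[\text{(C1)}\quad\omega^t\ge\omega^*,\qquad\qquad\text{(C2)}\quad X^{(t)}_k\ge0\ \text{ for all }t<k\le N .\]
Set $\delta_0:=1$ and, for $N\ge1$,
\begin{align*}
\alpha_N(\omega)&:=\PP_\omega(G_N,\ N\text{ is the first $N$-cut}),\\
\delta_N(\omega)&:=\PP_\omega(G_N,\text{ there is no $N$-cut}).
\end{align*}

\begin{lemma}\label{lem:renewal}
We have $\alpha_1(\omega^*)>0$ and
\begin{equation}\label{eq:renewal}
p_N(\omega)=\delta_N(\omega)+\sum_{t=1}^N\alpha_t(\omega)\,p_{N-t}(\omega^*).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:m1} and \eqref{eq:shift}, $\alpha_1(\omega^*)=\PP(\xi\ge h)>0$. Let $t$ be an $N$-cut. By (C1) and \eqref{eq:shift}, both $X_k$ and $X^{(s)}_k$ are at least $X^{(t)}_k\ge0$ whenever $s<t<k\le N$. Hence $G_N$ occurs if and only if $G_t$ does, and $s<t$ is an $N$-cut if and only if it is a $t$-cut. This shows
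\[\{G_N,\ t\text{ is the first $N$-cut}\}=\{G_t,\ t\text{ is the first $t$-cut}\}\cap\{\text{(C2) holds at }t\}.\]
The last event depends only on $\xi_{t+1},\dots,\xi_N$ and has probability $p_{N-t}(\omega^*)$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:gap}
There is $\Lambda_1\in(0,\Lambda)$ such that $\alpha_N(\omega)+\delta_N(\omega)\le C\|\omega\|^r\Lambda_1^N$.
\end{lemma}

\begin{proof}
Fix $\omega$ and $N$. The left-hand side is the probability of
\[\mathcal B:=G_N\cap\{\text{there is no $N$-cut in }[1,N-1]\}.\]
Put $L:=m+d$, and let $T$ be the intersection of $[m,N-d]$ with a residue class modulo $L$. The blocks $I_t:=\{t-m+1,\dots,t+d\}$, $t\in T$, are disjoint subsets of $[1,N]$. Let $U_T$ be the set of usable times in $T$, and put $\pi:=\PP(\xi\ge h)^L>0$. We shall prove
\begin{equation}\label{eq:key}
\EE_\omega\big[(1+\pi)^{|U_T|};\mathcal B\big]\le p_N(\omega).
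\end{equation}

\textit{Step 1: Modifications.} Consider pairs $(x,y)$ of innovation vectors of length $N$, under the measure $\mu^{\otimes N}\otimes\mu^{\otimes N}$. For $t\in T$, let $\sigma_t$ exchange $x_i$ and $y_i$ at those $i\in I_t$ where exactly one of the two is at least $h$. The maps $\sigma_t$ are commuting, measure-preserving involutions. For $S\subseteq T$ put $\sigma_S:=\prod_{t\in S}\sigma_t$ and
\[E_S:=\Big\{(x,y):\ x\in\mathcal B,\ \ S\subseteq U_T(x),\ \ y_i\ge h\text{ for all }i\in\bigcup_{t\in S}I_t\Big\}.\]
The measures of the sets $E_S$ add up to the left-hand side of \eqref{eq:key}. For $(x,y)\in E_S$, let $x^S$ be the first component of $\sigma_S(x,y)$. Then $x^S\ge x$, with equality outside the blocks $I_t$, $t\in S$, and $x^S_i\ge h$ on these blocks. In particular $x^S\in G_N$. Thus \eqref{eq:key} follows once we know that the sets $\sigma_S(E_S)$ are pairwise disjoint.

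\textit{Step 2: If $S\ne\emptyset$, then $t:=\max S$ is an $N$-cut of $x^S$.} Condition (C1) holds because $x^S\ge h$ on $I_t$, $x^S\ge x$ and $W_t(x)\le M$. For $t<k\le t+d$ we have $X_k^{(t)}(x^S)\ge0$ by \eqref{eq:m1} and \eqref{eq:shift}. Now let $t+d<k\le N$ and $n:=k-t-1\ge d$. Writing $x_{-j}=\omega_j$, we have
\[X^{(t)}_k(x^S)-X_k(x)\ge a_n(x^S_{t+1}-x_{t+1})-\sum_{j\ge0}a_{n+1+j}(x_{t-j}-\omega^*_j)^+ .\]
In Case I the right-hand side vanishes. In Cases II and III the first term is at least $a_n(h-\ell)$, and the sum is at most $a_n(h-\ell)$ by \eqref{eq:A} and \eqref{eq:m2}. Since $X_k(x)\ge0$, condition (C2) holds.

\textit{Step 3: No $t'\in T$ with $t'>\max S$ is an $N$-cut of $x^S$.} All modified coordinates precede $t'$, so (C2) at $t'$ is the same condition for $x$ and for $x^S$. Let $i\in I_s$ with $s\in S$. Then $t'-i\ge L-d=m$, and $W_{s+d}(x)\le M$ gives
\[x^S_i\ge x_i\ge-M\theta^{-(s+d-i)}\ge-M\theta^{-(t'-i)}=\omega^*_{t'-i}.\]
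So the modified coordinates satisfy their part of (C1) at $t'$ both before and after the modification. Hence $t'$ is an $N$-cut of $x^S$ only if it is one of $x$. This is excluded by $x\in\mathcal B$.

\textit{Step 4: Disjointness.} Suppose that $\sigma_S(x,y)=\sigma_{S'}(x',y')$ with $(x,y)\in E_S$ and $(x',y')\in E_{S'}$. The common first component has no $N$-cut in $T$ if $S=\emptyset$. Otherwise, by Steps 2 and 3, its largest $N$-cut in $T$ is $\max S$. The same applies to $S'$. So either both sets are empty, or they have the same maximum $t$. In the second case, applying $\sigma_t$ gives
\[\sigma_{S\setminus\{t\}}(x,y)=\sigma_{S'\setminus\{t\}}(x',y').\]
Since $E_S\subseteq E_{S\setminus\{t\}}$, and likewise for $S'$, induction on $|S|$ yields $S=S'$. This proves \eqref{eq:key}.

\textit{Step 5: Conclusion.} If at least $\varepsilon N$ times are usable, then $|U_T|\ge(\varepsilon N-m)/L$ for one of the $L$ choices of $T$. By Lemma \ref{lem:usable} and \eqref{eq:key},
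\[\PP_\omega(\mathcal B)\le C\|\omega\|^r\beta_1^N+L(1+\pi)^{-(\varepsilon N-m)/L}\,p_N(\omega).\]
The claim follows from $\beta_1<\lambda\le\Lambda$ and the definition of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Lemma \ref{lem:gap}, the series
\[A(z,\omega):=\sum_{n\ge1}\alpha_n(\omega)z^n,\qquad B(z,\omega):=\sum_{n\ge0}\delta_n(\omega)z^n\]
converge for $|z|<1/\Lambda_1$ and are $O(\|\omega\|^r)$ on every smaller disc. Write $A_*$ and $B_*$ for these functions at $\omega=\omega^*$. Equation \eqref{eq:renewal} gives the identity of power series
\begin{equation}\label{eq:gf}
\sum_{N\ge0}p_N(\omega)z^N=B(z,\omega)+\frac{A(z,\omega)B_*(z)}{1-A_*(z)} .
\end{equation}
For $\omega=\omega^*$ the right-hand side is $B_*\sum_kA_*^k$, and the left-hand side is finite for $0<z<z_0:=1/\Lambda$. Hence $A_*(z_0)\le1$. If $A_*(z_0)<1$, then \eqref{eq:gf} would be $O(\|\omega\|^r)$ at some $z>z_0$, contrary to the definition of $\Lambda$. Thus $A_*(z_0)=1$.

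The coefficients of $A_*$ are non-negative and the first one is positive. So $z_0$ is a simple zero of $1-A_*$ and the only zero in $|z|\le z_0$. It is then also the only zero in $|z|\le z_1$ for some $z_1\in(z_0,1/\Lambda_1)$. Cauchy's formula on the circle $|z|=z_1$ yields
\begin{equation}\label{eq:asym}
|p_N(\omega)-V(\omega)\Lambda^N|\le C\|\omega\|^rz_1^{-N},\qquad V(\omega):=\frac{A(z_0,\omega)B_*(z_0)}{z_0A_*'(z_0)} .
\end{equation}
The function $V$ is non-decreasing because each $p_N$ is, and $V(\omega^*)>0$.

By \eqref{eq:asym} we have $\Lambda^{-N}p_N(\omega)\le\Lambda^{-N}p_N(\omega^+)\le C\|\omega^+\|^r$. So \eqref{eq:plus} and dominated convergence give
\begin{equation}\label{eq:statlimit}
\Lambda^{-N}\PP(G_N)\to\EE V(\omega^0)\ge V(\omega^*)\prod_{j\ge0}\PP(\xi\ge\omega^*_j).
\end{equation}
The product is positive because each factor is positive and $\EE\log(1+|\xi|)<\infty$. Therefore $\Lambda=\lambda$, and \eqref{eq:asym} is the asserted estimate.

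Now let $\sum_ja_{n+j}\omega_j\ge0$ for all $n\ge1$. Choose $n\ge m$ with $\theta^n\|\omega\|\le M$. If $\xi_1,\dots,\xi_n\ge h$, then $G_n$ occurs and $\omega^n\ge\omega^*$. Hence $V(\omega)\ge\lambda^{-n}\PP(\xi\ge h)^nV(\omega^*)>0$.

(b) Fix $k$ and a measurable $g\colon\R^k\to[-1,1]$. Put $p^g_N(\omega):=\EE_\omega[g(\xi_{N-k+1},\dots,\xi_N);G_N]$ for $N\ge k$, and $p_N^g:=0$ for $N<k$. The proof of Lemma \ref{lem:renewal} gives
\[p^g_N(\omega)=\delta^g_N(\omega)+\sum_{t=1}^N\alpha_t(\omega)\,p^g_{N-t}(\omega^*),\]
where $\delta^g_N$ is the contribution of the paths without an $N$-cut in $[1,N-k]$. We have $|\delta^g_N|\le\delta_N+\sum_{N-k<t\le N}\alpha_t$, so $\delta_N^g$ obeys the bound of Lemma \ref{lem:gap} with a constant depending on $k$. As in (a), uniformly in $g$,
\[p^g_N(\omega)=V(\omega)\lambda^N\,\frac{\sum_n\delta^g_n(\omega^*)z_0^n}{B_*(z_0)}+O(\|\omega\|^rz_1^{-N}).\]
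Dividing by $p_N(\omega)$ proves the convergence in total variation, with a limit that does not depend on $\omega$.

By \eqref{eq:drift}, $\EE_\omega[W_{N+1}^r;G_{N+1}]\le\beta\,\EE_\omega[W_N^r;G_N]+C_2p_N(\omega)$. Since $\beta<\lambda$, this implies
\begin{equation}\label{eq:tight}
\sup_N\EE_\omega[W_N^r\mid G_N]<\infty .
\end{equation}
Moreover, $|X_N-\sum_{j<k}a_j\xi_{N-j}|\le W_N\sum_{j\ge k}a_j\theta^{-j}$. As $k\to\infty$, this tends to zero in conditional probability, uniformly in $N$. Hence the conditional laws of $X_N$ form a Cauchy sequence in the Prokhorov metric, and their limit does not depend on $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
The first assertion is Lemma \ref{lem:top}(b) in the degenerate case and \eqref{eq:statlimit} otherwise. For the second we may assume $s\le r$. Since $\|\omega\|\le\|\omega^+\|\,\|\omega^-\|$,
\[|\lambda^{-N}p_N(\omega)-V(\omega)|\le C\|\omega^+\|^r\min(1,\|\omega^-\|^r\gamma^N)\le C\|\omega^+\|^r\|\omega^-\|^s\gamma^{Ns/r}.\]
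For $\omega=\omega^0$, the product $\|\omega^+\|^r\|\omega^-\|^s$ is at most
\[\Big(1+\sum_j\theta^{jr}(\xi_{-j}^+)^r\Big)\Big(1+\sum_j\theta^{js}(\xi_{-j}^-)^s\Big).\]
This is integrable, by independence and because $\xi^+\xi^-=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
Write $\mu_s:=(1+\langle s,g\rangle)\mu$, and let $\eta:=\sup|\langle s,g\rangle|$ be small. In the degenerate case the exponent is $\mu_s(\{b\})$, which is affine in $s$. Otherwise we keep the reference past $\omega^*$ constructed for $\mu$. Passing from $\mu$ to $\mu_s$ inserts the weight $\prod_{i=1}^N(1+\langle s,g(\xi_i)\rangle)$ into $p_N$, $\alpha_N$ and $\delta_N$. Lemma \ref{lem:renewal} remains true, the bound of Lemma \ref{lem:gap} holds with $(1+\eta)\Lambda_1$, and the new value of $\Lambda$ is at least $(1-\eta)\lambda$. For small $\eta$ the proof of Theorem \ref{thm:main}(a) therefore applies. It shows that the new exponent is the reciprocal of the positive root of $A_*^{(s)}(z)=1$, where $A_*^{(s)}$ is the weighted version of $A_*$. The same bounds hold for complex $s$, so $A^{(s)}_*(z)$ is holomorphic in $(s,z)$ near $(0,z_0)$. As $A_*'(z_0)>0$, the implicit function theorem completes the proof.
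\end{proof}

\subsection{\texorpdfstring{Proofs of the results of Section \ref{sec:ar}}{Proofs of the results of Section 2.2}}

Put $S_k:=\sum_{i=1}^k\rho^{-i}\xi_i$, so that $X_k=\rho^k(x+S_k)$. Write $u_N:=p_N(0)$, $U(z):=\sum_Nu_Nz^N$ and $f_n:=\PP(\tau=n)$. Reversing the order of $\xi_1,\dots,\xi_n$ shows that
\begin{equation}\label{eq:reverse}
\big(\rho^n(S_n-S_{n-k})\big)_{1\le k\le n}\quad\text{has the same law as}\quad(Y_k)_{1\le k\le n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:spitzer}]
By \eqref{eq:reverse}, $f_k=\PP(S_k\ge0,\ S_k<S_j\text{ for }1\le j<k)$. By independence,
\begin{equation}\label{eq:firstmin}
\PP(S_1,\dots,S_n\ge0,\ k\text{ is the first minimizer of $S$ on }[1,n])=f_ku_{n-k}.
\end{equation}
Summing over $k$ gives $U=1/(1-F)$.

Now fix $n$, and extend $\xi_1,\dots,\xi_n$ to an $n$-periodic sequence $(\tilde\xi_i)_{i\in\Z}$. Put
\[Z_k:=\sum_{i\le k}\rho^{-i}\tilde\xi_i=\frac{\rho^{-k}}{1-\rho^n}\sum_{j=0}^{n-1}\rho^j\tilde\xi_{k-j}.\]
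Then $Z_{k+n}=\rho^{-n}Z_k$, and $Z_k-Z_0=S_k$ for $0\le k\le n$. Call $k$ a \emph{record} if $Z_j\ge Z_k$ for all $j\ge k$. The set of records is $n$-periodic, and its law is invariant under shifts. If some $Z_k$ is negative, then $\liminf_{j\to\infty}Z_j=-\infty$ and there is no record. Otherwise every minimizer of $Z$ on $[1,n]$ is a record. So $c_n$ is the probability that records exist. We distinguish according to the two consecutive records $i\le0<i+k$. For each $k\le n$ there are $k$ possible values of $i$, whence
\[c_n=\sum_{k=1}^nk\,\PP(0\text{ and }k\text{ are consecutive records}).\]
The time $0$ is a record if and only if $S_1,\dots,S_n\ge0$. Indeed, $Z_n\ge Z_0$ implies $Z_0\ge0$, and then the inequalities $Z_j\ge Z_0$ extend from $1\le j\le n$ to all $j\ge1$. In this case $n$ is a record as well, so the first positive record is the first minimizer of $S$ on $[1,n]$. By \eqref{eq:firstmin}, $c_n=\sum_kkf_ku_{n-k}$, that is,
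\begin{equation}\label{eq:logder}
\sum_{n\ge1}c_nz^n=\frac{zF'(z)}{1-F(z)} .
\end{equation}
Dividing by $z$ and integrating proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ar}]
Choose $\delta>0$ with $\PP(\xi\le-\delta)>0$. For large $k$, with positive probability we have $\xi_1,\dots,\xi_k\le-\delta$ and $\sum_{i>k}\rho^{i-1}|\xi_i|<\delta$. Hence, for some $R<\infty$, the event that $-R\le Y_n<0$ for all $n\ge1$ has a probability $c'>0$. It follows that $f_n\ge c'\,\PP(\xi\ge R\rho^{1-n})$ for all $n$. Consequently, for $r>0$,
\begin{equation}\label{eq:moment}
F(\rho^{-r})<\infty\quad\Longrightarrow\quad\EE(\xi^+)^r<\infty .
\end{equation}
By monotonicity, $\PP(X_0\ge0)\,u_N\le\PP(G_N)\le\lambda^N$. Thus $U(z)<\infty$ for $0<z<1/\lambda$, which forces $F(1/\lambda)\le1$. Now \eqref{eq:moment} gives $\EE(\xi^+)^\kappa<\infty$, the case $\kappa=0$ being trivial. In particular, (i) holds if the set of finite positive moments is non-empty and open.

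Statement (i) is \eqref{eq:M}, so it implies (ii) by Theorem \ref{thm:main}. Assume (ii). Then $U$, and hence $1/U$, is meromorphic on a disc of radius larger than $1/\lambda$. For $|z|<1/\lambda$ we have $|1/U(z)|=|1-F(z)|\le2$. So $1/U$ has no pole in $|z|\le1/\lambda$, and the radius of convergence of $F$ exceeds $1/\lambda$. By \eqref{eq:moment}, (i) holds.

From now on assume (i) and (ii). The only singularity of $U$ in a neighbourhood of the disc $|z|\le1/\lambda$ is a simple pole at $1/\lambda$. Hence $1/\lambda$ is the only zero of $1-F$ there, it is simple, and $V(0)=1/\sum_nnf_n\lambda^{-n}$. The positive solution of $F(z)=1$ is unique because $F$ is increasing. The right-hand side of \eqref{eq:logder} differs from $1/(1-\lambda z)$ by a function that is holomorphic beyond the circle $|z|=1/\lambda$. This proves the statement on $c_n$.

Next, decompose the event $\{S_0,\dots,S_N\ge-x\}$ at the first minimizer of $S$ on $[0,N]$. By \eqref{eq:reverse},
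\[p_N(x)=\sum_{n=0}^N\PP(\tau>n,\ Y_n\ge-\rho^nx)\,u_{N-n}.\]
Take generating functions, divide by $U(z)$ and let $z\uparrow1/\lambda$. The left-hand side tends to $V(x)/V(0)$, and monotone convergence on the right gives the formula for $V$.

Finally, let $P^+g(x):=\EE[g(\rho x+\xi);\ \rho x+\xi\ge0]$, and let $\nu_N$ be the law of $X_N$ given $G_N$ for the starting point $0$. If $g\ge0$ is bounded and continuous, then $P^+g$ is bounded and upper semicontinuous. Therefore
\[\lambda\,\nu(g)=\lim_{N\to\infty}\frac{u_{N+1}}{u_N}\,\nu_{N+1}(g)=\lim_{N\to\infty}\nu_N(P^+g)\le\nu(P^+g).\]
So $\nu P^+-\lambda\nu$ is a non-negative measure on $[0,\infty)$. By Theorem \ref{thm:main}(a) we have $0<V(x)\le C(1+x)^r$, and dominated convergence in $p_{N+1}=P^+p_N$ gives $P^+V=\lambda V$. Moreover, $\nu(V)<\infty$ by \eqref{eq:tight} and $X_N\le CW_N$. Thus the positive function $V$ has integral zero with respect to $\nu P^+-\lambda\nu$, and this measure vanishes.
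\end{proof}

\begin{thebibliography}{99}

\bibitem{ABRS} G.~Alsmeyer, A.~Bostan, K.~Raschel, and T.~Simon. Persistence for a class of order-one autoregressive processes and Mallows--Riordan polynomials. {\em Adv. Appl. Math.}, 150:102555, 2023.

\bibitem{AK} F.~Aurzada and M.~Kettner. Persistence exponents via perturbation theory: AR(1)-processes. {\em J. Stat. Phys.}, 177:651--665, 2019.

\bibitem{AMZ} F.~Aurzada, S.~Mukherjee, and O.~Zeitouni. Persistence exponents in Markov chains. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57:1411--1441, 2021.

\bibitem{AS} F.~Aurzada and T.~Simon. Persistence probabilities and exponents. In {\em L\'evy Matters V}, Lecture Notes in Math. 2149, pages 183--224. Springer, 2015.

\bibitem{BMS} A.~J. Bray, S.~N. Majumdar, and G.~Schehr. Persistence and first-passage properties in non-equilibrium systems. {\em Adv. Phys.}, 62:225--361, 2013.

\bibitem{CI} M.~Campanino and D.~Ioffe. Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$. {\em Ann. Probab.}, 30:652--682, 2002.

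\bibitem{CV} N.~Champagnat and D.~Villemonais. General criteria for the study of quasi-stationarity. {\em Electron. J. Probab.}, 28, 2023.

\bibitem{CC} J.~T. Chayes and L.~Chayes. Ornstein--Zernike behavior for self-avoiding walks at all noncritical temperatures. {\em Comm. Math. Phys.}, 105:221--238, 1986.

\bibitem{DS} T.~Donnart and T.~Simon. Persistence probabilities of autoregressive chains with continuous innovations. 2026.

\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{HKW} G.~Hinrichs, M.~Kolb, and V.~Wachtel. Persistence of one-dimensional AR(1)-sequences. {\em J. Theoret. Probab.}, 33:65--102, 2020.

\bibitem{Kesten} H.~Kesten. On the number of self-avoiding walks. {\em J. Math. Phys.}, 4:960--969, 1963.

\bibitem{MBE} S.~N. Majumdar, A.~J. Bray, and G.~C. M.~A. Ehrhardt. Persistence of a continuous stochastic process with discrete-time sampling. {\em Phys. Rev. E}, 64:015101(R), 2001.

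\bibitem{MT} J.~Milnor and W.~Thurston. On iterated maps of the interval. In {\em Dynamical Systems}, Lecture Notes in Math. 1342, pages 465--563. Springer, 1988.

\bibitem{Spitzer} F.~Spitzer. A combinatorial lemma and its application to probability theory. {\em Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem{Vill} D.~Villemonais. Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory. arXiv:2510.19573, 2025.

\bibitem{VW} V.~Vysotsky and V.~Wachtel. Persistence of AR(1) sequences with Rademacher innovations and linear mod 1 transforms. arXiv:2305.10038, 2023.

\end{thebibliography}
\end{document}
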